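# Universal quantum recovery cannot be functorial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Winter asked whether the data processing inequality for quantum relative entropy can be strengthened by a recovery map that respects identities, tensor products and composition. We show that it cannot. The composition axiom alone is incompatible with every faithful monotone divergence as remainder term. The tensor axiom alone is incompatible with every unbounded one, including every positive multiple of the negative log-fidelity. We also construct states whose conditional mutual information tends to zero while their Petz reconstructions become orthogonal to them. This disproves conjectures of Kim and of Zhang, and excludes every dimension-free recovery bound for the Petz map.

## 1. The problem and the results

Hilbert spaces are complex and finite-dimensional, channels are completely positive and trace preserving, and logarithms are natural. Write $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1^2$ and
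$$\delta_{N,\sigma}(\rho)=D(\rho\|\sigma)-D(N\rho\|N\sigma)\ge 0 .$$

Call a channel and prior $(N,\sigma)$ a *regular pair* if $\sigma$ and $N\sigma$ are positive definite. A *recovery rule* assigns to each regular pair a channel $R_{N,\sigma}$ in the direction opposite to $N$. We assume no continuity or measurability. Requiring the rule only on regular pairs makes our impossibility results stronger.

A *divergence* is a function $\mathbb D$ from pairs of states to $[0,\infty]$ that does not increase under channels and is strictly positive on distinct states.

Li and Winter [11, Discussion] ask for a recovery rule and a suitable divergence with
$$\delta_{N,\sigma}(\rho)\ \ge\ \mathbb D(\rho\,\|\,R_{N,\sigma}N\rho)\qquad\text{for all }N,\sigma,\rho. \tag{LW}$$
They list three functoriality properties: normalization, $R_{\mathrm{id},\sigma}=\mathrm{id}$, and
$$R_{N\otimes N',\,\sigma\otimes\sigma'}=R_{N,\sigma}\otimes R_{N',\sigma'}, \tag{T}$$
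$$R_{N'\circ N,\,\sigma}=R_{N,\sigma}\circ R_{N',N\sigma}. \tag{C}$$
They ask: "Can all these constraints be satisfied simultaneously?" In classical probability, Bayes' rule satisfies all of them with $\mathbb D=D$.

### Previous results

**The Petz map.** The map
$$P_{N,\sigma}(Y)=\sigma^{1/2}N^*\big((N\sigma)^{-1/2}Y(N\sigma)^{-1/2}\big)\sigma^{1/2}$$
has all three properties. It is also *exact*, meaning that it recovers $\rho$ from $N\rho$ whenever $\delta_{N,\sigma}(\rho)=0$ [13].

**Universal recovery.** Following Fawzi–Renner [8] and Wilde [17], Junge et al. [10] proved (LW) for $-\log F$, using an average of rotated Petz maps. Sutter, Berta and Tomamichel [16] proved it for the measured relative entropy. This rule is normalized and stable under tensoring with an identity channel, but satisfies neither (T) nor (C) [12]. Fawzi and Fawzi [7] excluded $\mathbb D=D$ for any rule.

**Conjectures about the Petz map.** As recorded in [11], Zhang conjectured that
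$$\delta_{N,\sigma}(\rho)\ge c\,\|\rho-P_{N,\sigma}N\rho\|_1^2$$
for a universal $c>0$. Kim conjectured the special case of conditional mutual information. Stronger versions with $-\log F$ were proposed in [2, 14]. Bhattacharya [3] disproved the version in [14] with a qubit example that violates it by about one percent. This leaves open a smaller constant. The known positive bounds for the Petz map have prefactors depending on dimensions or spectra [5, 9], most recently those of Yang [18].

**Axiomatic characterizations.** Surace, Li and Buscemi [15] characterized the prior-preserving rules that satisfy both (C) and (T) and invert unitary channels. They are Petz maps with additional unitary rotations. This does not decide whether any of them satisfies (LW).

### New results

**Theorem 1 (composition).** Let $R$ be an exact rule satisfying (C). For every $\varepsilon>0$ there are a regular pair $(N,\sigma)$ and a pure state $\rho$ with
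$$\delta_{N,\sigma}(\rho)\le\varepsilon,\qquad F(\rho,R_{N,\sigma}N\rho)\le\varepsilon .$$

**Theorem 2 (tensor products).** Let $R$ be any rule satisfying (T). There are regular pairs $(N_k,\sigma_k)$ and states $\rho_k$ with
$$\sup_k\delta_{N_k,\sigma_k}(\rho_k)<\infty,\qquad F(\rho_k,R_{N_k,\sigma_k}N_k\rho_k)\to0 .$$

**Corollary 3 (answer to Li and Winter).**

1. No rule satisfies (C) and (LW), for any divergence.
2. No rule satisfies (T) and (LW) if $\mathbb D$ is unbounded on pairs of positive definite states.

Part 2 covers every additive divergence. It also covers all positive multiples of the two candidates named in [11], namely $-\log F$ and the measured relative entropy.

For a state $\gamma$ on $BC$, write
$$P_\gamma(Y)=\gamma^{1/2}\big(\gamma_B^{-1/2}Y\gamma_B^{-1/2}\otimes1_C\big)\gamma^{1/2},$$
with inverses taken on supports.

**Theorem 4 (conditional mutual information).** For every $\varepsilon>0$ there is a state $\omega_{ABC}$, with $A$ and $C$ classical, such that
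$$I(A:C|B)_\omega\le\varepsilon,\qquad F\big(\omega_{ABC},(\mathrm{id}_A\otimes P_{\omega_{BC}})(\omega_{AB})\big)\le\varepsilon .$$

Theorem 1 with $R=P$ disproves Zhang's conjecture, and Theorem 4 disproves Kim's. Both conjectures remain false if the quadratic bound is replaced by any other dimension-free modulus of continuity.

One weaker variant is not decided here: whether (T), without (C), is compatible with a bounded remainder such as $c\|\rho-\tau\|_1^2$.

### The starting idea

Di Lavore, Román, Sobociński and Széles [6] order the morphisms of a partial Markov category by *witnesses*. They set $f\sqsubseteq g$ when $f=g\triangleleft a$, that is, when $f$ is $g$ weighted by a predicate $a$. Their enrichment theorem rests on the fact that Bayesian inversion transports witnesses through composition.

We use this idea in reverse. Quantum systems have no copy map with which to define $\sigma\triangleleft a$, so we let the unknown recovery rule define it. Axiom (C) then becomes the transport law for witnesses, and that law determines the rule up to phases.

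## 2. Witnesses determine a compositional rule

**Proposition 5.** Let $R$ be exact and satisfy (C). There is a group homomorphism $\chi$ from $((0,\infty),\times)$ to the unit circle such that, with $W_\sigma=\sigma^{1/2}\chi(\sigma)$ and $\tau=N\sigma$,
$$R_{N,\sigma}(Y)=W_\sigma\,N^*\big(W_\tau^{-1}Y(W_\tau^{-1})^*\big)\,W_\sigma^* . \tag{1}$$

The homomorphism need not be continuous. The choice $\chi=1$ gives the Petz map.

**Proof.**

*Step 1: transport of witnesses.* For an effect $0\le a\le1$ with $a\ne0,1$, let
$$m_a(X)=\operatorname{Tr}(aX)\,|1\rangle\langle1|+\operatorname{Tr}((1-a)X)\,|0\rangle\langle0| .$$
The pair $(m_a,\sigma)$ is regular whenever $\sigma$ is positive definite. Define the part of $\sigma$ witnessed by $a$ to be
$$S_\sigma(a)=\operatorname{Tr}(\sigma a)\,R_{m_a,\sigma}(|1\rangle\langle1|)\ \ge 0,$$
and put $S_\sigma(0)=0$ and $S_\sigma(1)=\sigma$.

For each regular pair $(N,\sigma)$ and each effect $b$ on the output,
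$$R_{N,\sigma}\big(S_{N\sigma}(b)\big)=S_\sigma(N^*b). \tag{2}$$
Indeed, if $b\neq0,1$, then $\operatorname{Tr}(\sigma N^*b)=\operatorname{Tr}(bN\sigma)\in(0,1)$ and $m_b\circ N=m_{N^*b}$, so (C) gives (2). The case $b=0$ is trivial. The case $b=1$ is exactness at $\rho=\sigma$.

*Step 2: linearity.* If $e$ is a projection commuting with $\sigma$, then
$$S_\sigma(e)=\sigma e. \tag{3}$$
To see this for $e\ne0,1$, put $p=\operatorname{Tr}\sigma e$ and $\rho=\sigma e/p$. Both $D(\rho\|\sigma)$ and $D(m_e\rho\|m_e\sigma)$ equal $-\log p$. Exactness therefore gives $R_{m_e,\sigma}(|1\rangle\langle1|)=\rho$.

Now let $a_1,a_2$ be nonzero effects with $a_1+a_2\le1$. Complete them to a measurement with $a_3=1-a_1-a_2$, omitting $a_3$ if it is zero. Put $e_i=|i\rangle\langle i|$, $N(X)=\sum_i\operatorname{Tr}(a_iX)e_i$ and $\tau=N\sigma$. By (2) and (3),
$$S_\sigma(a_1+a_2)=R_{N,\sigma}(\tau e_1+\tau e_2)=S_\sigma(a_1)+S_\sigma(a_2).$$

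We extend $S_\sigma$ as in Busch's proof of Gleason's theorem for effects [4]. Additivity gives $S_\sigma(ta)=tS_\sigma(a)$ for rational $t\in[0,1]$, and monotonicity extends this to real $t$. Hence $S_\sigma$ extends to a positive linear map on all operators. Equation (2) then holds for all operators $b$.

*Step 3: dependence on eigenvalue ratios.* A unitary channel loses no relative entropy, so its recovery channel is its inverse. By (2),
$$S_\sigma(U^*aU)=U^*S_\sigma(a)U\quad\text{for all unitaries } U\text{ commuting with }\sigma. \tag{4}$$
Fix an eigenbasis of $\sigma$, with eigenvalues $\sigma_i$ and matrix units $E_{ij}$. Apply (4) to diagonal unitaries when $i\neq j$, and (3) when $i=j$. This gives scalars $g^\sigma_{ij}$ with
$$S_\sigma(E_{ij})=g^\sigma_{ij}\sqrt{\sigma_i\sigma_j}\,E_{ij}.$$
If $\sigma_i=\sigma_j$, then $E_{ij}$ is a linear combination of projections commuting with $\sigma$, so $g^\sigma_{ij}=1$.

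Let $\gamma$ be another positive definite state. With prior $\sigma\otimes\gamma$, tracing out the second factor loses no relative entropy on states $\rho\otimes\gamma$. Its recovery channel is therefore $X\mapsto X\otimes\gamma$. Using (2), and the same argument for the first factor,
$$S_{\sigma\otimes\gamma}(a\otimes1)=S_\sigma(a)\otimes\gamma,\qquad S_{\sigma\otimes\gamma}(1\otimes b)=\sigma\otimes S_\gamma(b).$$
In the product eigenbasis this says
$$g^{\sigma\otimes\gamma}_{(i,l),(j,l)}=g^\sigma_{ij},\qquad g^{\sigma\otimes\gamma}_{(j,k),(j,l)}=g^\gamma_{kl}.$$

Suppose $\sigma_i/\sigma_j=\gamma_k/\gamma_l\neq1$. The unitary exchanging the basis vectors $(i,l)$ and $(j,k)$ commutes with $\sigma\otimes\gamma$ and fixes $(j,l)$. So (4) gives $g^\sigma_{ij}=g^\gamma_{kl}$. (Matching eigenvalues with an ancilla is also used in [15].) Thus there is a single function $\chi$, with $\chi(1)=1$, such that
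$$g^\sigma_{ij}=\chi(\sigma_i/\sigma_j)\quad\text{for all }\sigma,i,j.$$

*Step 4: $\chi$ is a character.* Applying $S_\sigma$ to the positive operator $\sum_{ij}E_{ij}$ shows that the matrix $[\chi(\sigma_i/\sigma_j)]_{ij}$ is positive semidefinite. In particular $|\chi|\le1$.

For the reverse inequality, let $\tau=\operatorname{diag}(\tau_1,\tau_2)$ be a positive definite qubit state, and let $\sigma$ be maximally mixed. Put $\varphi_\pm=(\sqrt{\tau_1},\pm\sqrt{\tau_2})$ and
$$N(X)=X_{11}\,\varphi_+\varphi_+^*+X_{22}\,\varphi_-\varphi_-^* .$$
Then $N\sigma=\tau$, $N^*(E_{12})=\sqrt{\tau_1\tau_2}\,(E_{11}-E_{22})$, and $S_\sigma(a)=a/2$. Equation (2) becomes
$$\chi(\tau_1/\tau_2)\,R_{N,\sigma}(E_{12})=\tfrac12(E_{11}-E_{22}).$$
Channels contract the trace norm, so $|\chi(\tau_1/\tau_2)|\ge1$. Hence $|\chi|=1$ everywhere.

The matrix $[\chi(\sigma_i/\sigma_j)]$ is now the Gram matrix of unit vectors whose inner products have modulus one. These vectors are parallel. Taking $\sigma$ on $\mathbb C^3$ gives $\chi(x/y)\chi(y/z)=\chi(x/z)$ for all $x,y,z>0$. So $\chi$ is a homomorphism and $S_\sigma(a)=W_\sigma aW_\sigma^*$. Substituting into (2) gives (1). ∎

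## 3. Test channels and the proof of Theorem 1

Let $G$ be positive definite on a space $\mathcal H$. Let $u\in\mathcal H$ satisfy $0<q<1$, where $q=\langle u,G^{-1}u\rangle$. Then $G_0=G-uu^*$ is positive definite.

Adjoin a unit vector $e$, and let $\Pi:\mathcal H\oplus\mathbb Ce\to\mathcal H$ be the projection. Define
$$N(X)=\Pi X\Pi^*+\langle e,Xe\rangle\frac{uu^*}{\|u\|^2},\qquad \sigma=\frac{G_0\oplus\|u\|^2}{\operatorname{Tr}G}. \tag{5}$$
Then $N\sigma=G/\operatorname{Tr}G$, so the pair is regular.

Put $K=\log G-\log G_0$. The channel $N^{\otimes n}$ fixes every state $\rho$ supported on $\mathcal H^{\otimes n}$. For such states,
$$\delta_{N^{\otimes n},\sigma^{\otimes n}}(\rho)=\sum_{i=1}^n\operatorname{Tr}(\rho K_i), \tag{6}$$
where $K_i$ is $K$ acting on the $i$th factor.

The integral formula for the logarithm, together with the rank-one formulas for inverses and determinants, gives
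$$K=\int_0^\infty\frac{(G+s)^{-1}uu^*(G+s)^{-1}}{1-\langle u,(G+s)^{-1}u\rangle}\,ds,\qquad \operatorname{Tr}K=-\log(1-q). \tag{7}$$
The denominator in the integral is at least $1-q$.

**Proposition 6.** Let $n\ge2$ and $0<\eta<1$. There is a pair (5) with $\dim\mathcal H=n$ having the following property. For every rule of the form (1), some pure state $\rho$ satisfies
$$F(\rho,R_{N,\sigma}N\rho)\le\eta,\qquad \delta_{N,\sigma}(\rho)\le\frac2n\log\frac1\eta .$$

**Proof.** For a parameter $L>0$, take
$$G=\operatorname{diag}(g_1,\dots,g_n),\quad g_j=\exp(2jL),\quad w=n^{-1/2}(1,\dots,1),\quad u=\sqrt{1-\eta}\;G^{1/2}w.$$
Then $q=1-\eta$. Let $\psi=\chi(G)w$ and $\rho=\psi\psi^*$.

The vector $e$ is an eigenvector of $\sigma$ with eigenvalue $\|u\|^2/\operatorname{Tr}G$. Also $\langle e,N^*(Z)e\rangle=\langle u,Zu\rangle/\|u\|^2$ for every $Z$. Hence (1) gives
$$\langle e,R_{N,\sigma}(\psi\psi^*)e\rangle=|\langle u,G^{-1/2}\chi(G)^*\psi\rangle|^2=1-\eta .$$
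Since $\psi\perp e$, the fidelity is at most $\eta$.

For $i\ne j$, equation (7) gives
$$|K_{ij}|\le\frac{\sqrt{g_ig_j}}{\eta n}\int_0^\infty\frac{ds}{(g_i+s)(g_j+s)}=\frac1{\eta n}\,\frac{|i-j|L}{\sinh(|i-j|L)}\le\frac{L}{\eta n\sinh L}.$$
Every coordinate of $\psi$ has modulus $n^{-1/2}$. So by (6) and (7),
$$\delta_{N,\sigma}(\rho)=\langle\psi,K\psi\rangle\le\frac1n\log\frac1\eta+\frac{L}{\eta\sinh L}.$$
Choose $L$ so that the second term is at most the first. This choice does not depend on $\chi$. ∎

Theorem 1 follows from Propositions 5 and 6 by taking $\eta=\min(\varepsilon,1/2)$ and $n$ large. Proposition 6 also shows that, for the Petz map, the ratio $(-\log F)/\delta$ can be at least half the output dimension.

## 4. Proof of Theorem 2

This section does not use (C). We first show that a certain matrix inequality has no Hermitian solution close to the identity. We then use entangled states to detect any solution that is not positive definite.

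**Lemma 7.** For every $L>0$ there are a positive definite $G$ on some $\mathbb C^d$, a vector $u$ with $0<\langle u,G^{-1}u\rangle\le\frac12$, and a unit vector $x$, such that:

- $\kappa=\langle x,Kx\rangle$ lies in $(0,1)$;
- every Hermitian $r$ with $rGr\le G-uu^*$ satisfies $\langle x,rx\rangle\le1-L\kappa$.

**Proof.** Given such an $r$, put $a=1-r$. The inequality for $r$ gives
$$aG+Ga\ge uu^*+aGa\ge uu^*.$$
Since $a=\int_0^\infty e^{-sG}(aG+Ga)e^{-sG}ds$, we obtain
$$\langle x,ax\rangle\ge I_1:=\int_0^\infty|\langle u,e^{-sG}x\rangle|^2ds .$$
By (7), when $\langle u,G^{-1}u\rangle\le\frac12$,
$$I_2\le\kappa\le2I_2,\qquad I_2:=\int_0^\infty|\langle u,(G+s)^{-1}x\rangle|^2ds,$$
and $\kappa\le\operatorname{Tr}K\le\log2<1$.

It therefore suffices to arrange $I_2>0$ and $I_1/I_2\ge2L$. These conditions are unchanged by rescaling $u$ or $x$, so we may normalize those vectors afterwards.

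For an integer $k\ge1$, a number $h>0$ and indices $j=0,\dots,k$, take
$$G=\operatorname{diag}(1+jh),\qquad u_j=1,\qquad x_j=h^{-k}(-1)^j\binom kj .$$
Then
$$f(s):=\langle u,e^{-sG}x\rangle=e^{-s}\Big(\frac{1-e^{-hs}}h\Big)^k .$$
For $s>0$ this is positive and increases to $s^ke^{-s}$ as $h\downarrow0$. Hence $I_1\to(2k)!/2^{2k+1}$. Moreover,
$$0<\langle u,(G+s)^{-1}x\rangle=\int_0^\infty e^{-st}f(t)\,dt\le\frac{k!}{(1+s)^{k+1}},$$
so $0<I_2\le(k!)^2/(2k+1)$. Using $\binom{2k}k\ge4^k/(2\sqrt k)$,
$$\liminf_{h\downarrow0}\frac{I_1}{I_2}\ge\frac{2k+1}{2^{2k+1}}\binom{2k}k\ge\frac{\sqrt k}2 .$$
Take $k$ large and then $h$ small. ∎

**Proof of Theorem 2.** Suppose first that $R$ is not exact. Then some state has zero loss and recovery fidelity $F<1$. By (T), its tensor powers have zero loss and fidelities $F^k\to0$. We may therefore assume that $R$ is exact.

*Step 1: a distinguished Kraus operator.* Fix $L$, and take $G,u$ from Lemma 7, with the associated $G_0$ and $K$ on $\mathbb C^d$. Adjoin a unit vector $\Omega$. Form the pair $(N,\sigma)$ of (5) from the space $\mathcal H=\mathbb C\Omega\oplus\mathbb C^d$, the matrix $1\oplus G$ and the vector $0\oplus u$. The operator appearing in (6) is then $0\oplus K$.

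Define the completely positive map $\Lambda(Y)=\Pi R_{N,\sigma}(Y)\Pi^*$. The states $\Omega\Omega^*$ and $\sigma$ have zero loss. Exactness gives $\Lambda(\Omega\Omega^*)=\Omega\Omega^*$ and $\Lambda(1\oplus G)=1\oplus G_0$. Subtracting,
$$\Lambda(0\oplus G)=0\oplus G_0. \tag{8}$$

Let $M_j$ be Kraus operators of $\Lambda$. Since $\Lambda$ fixes $\Omega\Omega^*$, we have $M_j\Omega=c_j\Omega$ with $\sum_j|c_j|^2=1$. Taking the expectation of (8) in $\Omega$, and using that $G$ is positive definite, shows that $M_j^*\Omega\in\mathbb C\Omega$. Thus each $M_j$ is block diagonal. After a unitary change of Kraus operators, we may assume
$$M_0=1\oplus r,\qquad M_j=0\oplus r_j\quad(j\ge1).$$
Equation (8) implies
$$rGr^*\le G_0 . \tag{9}$$

*Step 2: isolating $r$.* Let $x\in\mathbb C^d$ be any unit vector, and put $\lambda=\langle x,rx\rangle$ and $\kappa=\langle x,Kx\rangle$. Let $(p_0,\dots,p_m)$ be a probability vector. We claim that there are pure states $\Psi_n$ for the pairs $(N^{\otimes nm},\sigma^{\otimes nm})$ whose loss and recovery fidelity satisfy
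$$\delta\le m\kappa,\qquad \lim_{n\to\infty}F=\Big|\sum_{j=0}^mp_j\lambda^j\Big|^2 . \tag{10}$$

We spread one excitation over many copies, as in the usual bosonic limit of spin systems. Define an isometry $J_n:\mathbb C^2\to\mathcal H^{\otimes n}$ by
$$J_n|0\rangle=\Omega^{\otimes n},\qquad J_n|1\rangle=\frac1{\sqrt n}\sum_{i=1}^n\Omega^{\otimes(i-1)}\otimes x\otimes\Omega^{\otimes(n-i)} .$$
The compression $J_n^*(M_{j_1}\otimes\dots\otimes M_{j_n})J_n$ equals:

- $Z:=\operatorname{diag}(1,\lambda)$, if all indices are zero;
- $\operatorname{diag}(0,\langle x,r_jx\rangle/n)$, if exactly one index is nonzero and equals $j$;
- zero otherwise, because $M_j\Omega=0$ for $j\ge1$.

For each $j\ge1$ there are $n$ terms of the second kind, and each contributes $O(n^{-2})$ to the compressed map. Therefore
$$\Lambda_n(Y):=J_n^*\Lambda^{\otimes n}(J_nYJ_n^*)J_n\longrightarrow ZYZ^* .$$

Put
$$\phi=\sum_{j=0}^m\sqrt{p_j}\,|1\rangle^{\otimes j}\otimes|0\rangle^{\otimes(m-j)},\qquad \Psi_n=J_n^{\otimes m}\phi .$$
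Since $J_n^*\big(\sum_i(0\oplus K)_i\big)J_n=\kappa|1\rangle\langle1|$, equation (6) gives $\delta=\kappa\sum_j jp_j\le m\kappa$.

By (T), the recovery channel is $R_{N,\sigma}^{\otimes nm}$. The fidelity is therefore
$$\langle\phi,\Lambda_n^{\otimes m}(\phi\phi^*)\phi\rangle\longrightarrow|\langle\phi,Z^{\otimes m}\phi\rangle|^2 .$$
This proves (10).

*Step 3: two cases.*

**Case A: for some $L$, the operator $r$ is not Hermitian positive definite.** Then some unit vector $x$ has $\lambda\notin(0,\infty)$. We check that $0$ lies in the convex hull of $1,\lambda,\dots,\lambda^m$ for some $m$.

If $\lambda\le0$, take $m=1$. Otherwise let $\theta=|\arg\lambda|\in(0,\pi)$, and let $m$ be least with $m\theta\ge\pi$. The three angular gaps between $1$, $\lambda^{m-1}$ and $\lambda^m$ are each at most $\pi$, so the convex hull of these points contains $0$.

Choose $p$ with $\sum_j p_j\lambda^j=0$. By (10), the loss stays bounded while the fidelity tends to zero.

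**Case B: for every $L$, the operator $r$ is Hermitian positive definite.** Take the vector $x$ from Lemma 7. By (9) and the lemma,
$$0<\lambda\le1-L\kappa\le e^{-L\kappa}.$$
Apply (10) with $m=\lceil1/\kappa\rceil$ and $p_m=1$. The loss is at most $2$, and the limiting fidelity is $\lambda^{2m}\le e^{-2L}$. Let $L\to\infty$, choosing $n$ large for each $L$. ∎

## 5. Proof of Corollary 3

We first show that if $F(\rho_k,\tau_k)\to0$, then
$$\liminf_k\mathbb D(\rho_k\|\tau_k)\ge\mathbb D(\mu\|\nu)\quad\text{for every pair of positive definite states }\mu,\nu. \tag{11}$$

By the Fuchs–van de Graaf inequality, $\|\rho_k-\tau_k\|_1\to2$. So there are effects $E_k$ with
$$s_k=\operatorname{Tr}\rho_k(1-E_k)\to0,\qquad t_k=\operatorname{Tr}\tau_kE_k\to0.$$
For large $k$, solve the linear equations
$$(1-s_k)\mu_k+s_k\nu_k=\mu,\qquad t_k\mu_k+(1-t_k)\nu_k=\nu .$$
The solutions are Hermitian, have trace one, and converge to $\mu$ and $\nu$. They are therefore states for large $k$. The channel
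$$X\mapsto\operatorname{Tr}(E_kX)\,\mu_k+\operatorname{Tr}((1-E_k)X)\,\nu_k$$
sends $(\rho_k,\tau_k)$ to $(\mu,\nu)$. Monotonicity of $\mathbb D$ gives (11).

Now suppose (LW) holds. The rule is exact, because $\mathbb D$ is positive on distinct states.

If (C) holds, Theorem 1 and (11) give $\mathbb D(\mu\|\nu)=0$ for all positive definite $\mu,\nu$. This contradicts the definition of a divergence.

If (T) holds, Theorem 2 and (11) bound $\mathbb D(\mu\|\nu)$ uniformly over all such pairs. ∎

## 6. Proof of Theorem 4

We convert Proposition 6 into a statement about conditional mutual information. The tool is the convex-split state of Anshu, Devabathini and Jain [1].

**The state.** Take $G,u,w$ from Proposition 6, with $\chi=1$. Choose $\eta\le\min(\varepsilon,1)/2$, and then $n$ so large that $\langle w,Kw\rangle\le\varepsilon$. On $\mathcal H\otimes\mathbb C^2$, define
$$\alpha=ww^*\otimes|0\rangle\langle0|,\qquad \beta=\frac{G_0\otimes|0\rangle\langle0|+uu^*\otimes|1\rangle\langle1|}{\operatorname{Tr}G}.$$
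Call the second factor the *flag*, and let the subscript $B$ denote the marginal after discarding flags. The support of $\alpha$ lies in that of $\beta$, and
$$D(\alpha\|\beta)-D(\alpha_B\|\beta_B)=\langle w,Kw\rangle\le\varepsilon .$$
In the state $P_\beta(\alpha_B)$, the flag equals $1$ with probability $|\langle u,G^{-1/2}w\rangle|^2=1-\eta$.

Let $\zeta=\beta^{\otimes m}$, and let $\alpha^{(j)}$ be $\zeta$ with its $j$th factor replaced by $\alpha$. Take $B=\mathcal H^{\otimes m}$, and let $C$ consist of the $m$ flags. Define
$$\omega_{ABC}=\frac1m\sum_{j=1}^m|j\rangle\langle j|_A\otimes\alpha^{(j)},\qquad \gamma=\omega_{BC}=\frac1m\sum_j\alpha^{(j)} .$$
Both $A$ and $C$ are classical.

**The conditional mutual information is small.** We have
$$I(A:BC)=\frac1m\sum_jD(\alpha^{(j)}\|\zeta)-D(\gamma\|\zeta),$$
and the same identity holds for the $B$ marginals. Subtracting and applying data processing,
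$$I(A:C|B)=\langle w,Kw\rangle-\big[D(\gamma\|\zeta)-D(\gamma_B\|\zeta_B)\big]\le\varepsilon .$$

**The state $\gamma$ is close to $\zeta$.** Put $t_m=\|\gamma-\zeta\|_1$. By the Cauchy–Schwarz inequality,
$$t_m^2\le\operatorname{Tr}\big[(\gamma-\zeta)^2\zeta^{-1}\big]=\frac1m\operatorname{Tr}\big[(\alpha-\beta)^2\beta^{-1}\big].$$
The cross terms vanish because each contains the factor $\operatorname{Tr}[(\alpha-\beta)\beta\beta^{-1}]=\operatorname{Tr}(\alpha-\beta)=0$. Thus $t_m\to0$.

**The two Petz maps nearly agree on the relevant inputs.** For states $\mu,\nu$, the Powers–Størmer inequality says $\|\sqrt\mu-\sqrt\nu\|_2^2\le\|\mu-\nu\|_1$. With Hölder's inequality, it gives, for every operator $y$,
$$\|\sqrt\mu\,y\sqrt\mu-\sqrt\nu\,y\sqrt\nu\|_1\le2\|y\|\,\|\mu-\nu\|_1^{1/2}. \tag{12}$$

Let $y=\beta_B^{-1/2}\alpha_B\beta_B^{-1/2}$, and let $y_j$ be $y$ acting on the $j$th factor of $B$. Its norm does not depend on $m$, and
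$$\alpha_B^{(j)}=\zeta_B^{1/2}y_j\zeta_B^{1/2}.$$
For any state $\mu$ on $BC$, the map $P_\mu$ contracts the trace norm. Since $\operatorname{supp}\mu\subseteq\operatorname{supp}\mu_B\otimes C$, it also satisfies
$$P_\mu(\mu_B^{1/2}y_j\mu_B^{1/2})=\mu^{1/2}(y_j\otimes1)\mu^{1/2}.$$
Apply this with $\mu=\gamma$ and $\mu=\zeta$, and use (12) twice:
$$\begin{aligned}
\|P_\gamma(\alpha_B^{(j)})-P_\zeta(\alpha_B^{(j)})\|_1
&\le\|\zeta_B^{1/2}y_j\zeta_B^{1/2}-\gamma_B^{1/2}y_j\gamma_B^{1/2}\|_1\\
&\quad+\|\gamma^{1/2}(y_j\otimes1)\gamma^{1/2}-\zeta^{1/2}(y_j\otimes1)\zeta^{1/2}\|_1\\
&\le4\|y\|\sqrt{t_m}.
\end{aligned}$$

**The reconstruction fails.** Consider the test that reads $j$ from $A$ and accepts if the $j$th flag is $1$. It never accepts $\omega$.

The $j$th factor of $P_\zeta(\alpha_B^{(j)})$ is $P_\beta(\alpha_B)$. So the test accepts $(\mathrm{id}_A\otimes P_\gamma)(\omega_{AB})$ with probability at least $1-\eta-4\|y\|\sqrt{t_m}$. Fidelity does not decrease under measurement, hence
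$$F\big(\omega,(\mathrm{id}_A\otimes P_\gamma)(\omega_{AB})\big)\le\eta+4\|y\|\sqrt{t_m}.$$
This is at most $\varepsilon$ for large $m$. ∎
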